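\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}

\title{\textsc{On density of infinite subsets under\\ interval exchange transformations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be an interval exchange transformation of $I=[0,1)$. For every permutation of type W and genus at least two, for example $(5\,4\,3\,2\,1)$, we prove that almost every $T$ has the Glasner property: \emph{every} infinite subset of $I$ has an $\epsilon$-dense iterate for every $\epsilon>0$. We also prove two conjectures of Dong. Given an infinite set $A\subset I$, almost every $T$ with an irreducible permutation satisfies
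$$\liminf_n\, n\cdot d^H\Big(\bigcup_{k=0}^{n-1}T^kA,\,I\Big)=0,$$
and, unless the permutation is a rotation, $\inf_n d^H(T^nA,I)=0$.
\end{abstract}

\section{Introduction and Results}

Let $T$ be an invertible map of a metric space $Y$, and let $A\subset Y$ be infinite. Even when all orbits are dense, the points of $A$ may travel together and never fill the space. Dong \cite{d1} asked when a single iterate $T^nA$ can be made nearly dense, and when the first $n$ iterates together leave only gaps of size $o(1/n)$. He named two conjectures on interval exchange transformations (IETs) as a motivation for these problems. We prove both, and for a large class of permutations we prove a much stronger form of the first.

Throughout, $d^H$ is the Hausdorff semimetric, $\pi$ is an irreducible permutation of $d\ge2$ letters, and $T=T_{\lambda,\pi}$ is the IET of $I=[0,1)$ with length vector $\lambda$. ``Almost every'' refers to Lebesgue measure on the simplex of length vectors.

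\subsection{Dense iterates of infinite subsets}

Glasner \cite{gl} showed that an infinite subset of the circle has arbitrarily dense dilations. Quantitative versions are in \cite{ap,bp}. The following terminology is from \cite{d1}.

\begin{definition}
An infinite set $A\subset Y$ is a {\bf Glasner set} if $\inf_n d^H(T^nA,Y)=0$. The map $T$ has the {\bf Glasner property} if all infinite subsets of $Y$ are Glasner sets.
\end{definition}

The analogous property holds for many large groups acting on tori and homogeneous spaces \cite{d1,d2,buf,fs}. For a single homeomorphism, Dong proved that it fails on locally connected compact spaces, and he regarded the existence of any example as surprising.

We say that $\pi$ is of {\bf type W} if the two endpoints of $I$ are different points of the surface that suspends $T$ (see Section 2). These are the permutations for which Veech \cite{v2} proved almost sure weak mixing. The {\bf genus} $g$ of $\pi$ is the genus of that surface. For example, $(d\ \cdots\ 2\ 1)$ with $d=2g+1$ is of type W and has genus $g$.

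\begin{theorem}\label{main}
Let $\pi$ be of type W. For almost every $\lambda$ the following hold.
\begin{itemize}
\item[(1)] For every $\epsilon>0$ there is $N$ such that every subset of $I$ meeting $N$ different orbits has an $\epsilon$-dense iterate.
\item[(2)] If $g\ge2$, then $T$ has the Glasner property.
\end{itemize}
\end{theorem}

The hypothesis $g\ge2$ in (2) cannot be dropped (see Section 5). Coding orbits by their itineraries turns $T$ into a homeomorphism.

\begin{corollary}\label{shift}
Let $\pi$ be of type W with $g\ge2$. For almost every $\lambda$, the subshift that codes $T$ is a minimal homeomorphism of a Cantor set with the Glasner property.
\end{corollary}

In Theorem \ref{main} the set is chosen after the map. In Conjecture 5.1 of \cite{d1} the set is chosen first, and then we can treat all permutations. Rotations must be excluded, since they are isometries of the circle.

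\begin{theorem}\label{conj1}
Suppose that $\pi$ is not a rotation, and let $A\subset I$ be infinite. Then $A$ is a Glasner set for $T_{\lambda,\pi}$ for almost every $\lambda$.
\end{theorem}

\subsection{Quantitative density of orbits of infinite subsets}

The next statement is Conjecture 5.2 of \cite{d1}, where it was proved for rotations and $3$-IETs.

\begin{theorem}\label{conj2}
Let $A\subset I$ be infinite. For every irreducible $\pi$ and almost every $\lambda$,
$$\liminf_n\, n\cdot d^H\Big(\bigcup_{k=0}^{n-1}T^kA,\,I\Big)=0.$$
\end{theorem}

\subsection{Remarks about related work and the proofs}

Kra and Schmieding \cite{krs} call an action \emph{IC-rigid} if every invariant random compact set is almost surely finite or the whole space. Kanigowski, Kasprzak and Lorenzo-Laguno \cite{kkl} proved that mixing rank one systems are IC-rigid. Fish and Sanadhya \cite{fs} gave a pair correlation criterion that implies both IC-rigidity and the Glasner property. In view of these works we claim no priority for the bare existence of a $\Z$ action with the Glasner property. However, they cannot give Corollary \ref{shift}, because those subshifts are not IC-rigid (Section 5).

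The proof of Theorem \ref{main} is geometric. We follow a tight cluster of points until a singularity cuts it in two. We then show that one part returns to its initial position several times, while the other part gains one iterate at each return. The use of return times differing by one goes back to Katok and Stepin \cite{ks} and Veech \cite{v2}, and in topological dynamics to del Junco \cite{dj}. For hyperelliptic permutations we use words found by Brzykcy and Fr\k{a}czek \cite{brf}. Most of the $N$ points are discarded along the way. Some loss is to be expected, since by King \cite{ki} no homeomorphism of an infinite compact metric space has topological minimal self-joinings of all orders.

Theorems \ref{conj1} and \ref{conj2} use equidistribution of surfaces with marked points \cite{emm,ce,api}. Theorem \ref{conj1} also needs an estimate on spectral measures, which we derive from a large deviation bound of Avila and Leguil \cite{al}. It ends with the second moment argument of \cite{ap,bp,fs}.

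\section{Some preliminary results}

Choose $\tau\in\R^d$ with $\sum_a\tau_a=0$ and $\sum_{a\le k}\tau_a>0>\sum_{\pi(a)\le k}\tau_a$ for $1\le k<d$. One choice is $\tau_a=\pi(a)-a$. Join the vectors $(\lambda_a,\tau_a)$ end to end in their original order and in the order given by $\pi$. The two broken lines bound a polygon, and gluing corresponding sides gives a translation surface $M=M(\lambda,\tau)$. We scale $\tau$ so that $M$ has area one. The horizontal diagonal of the polygon is $I$, and $T$ is the first return map of the upward vertical flow to $I$.

Let $p,p'\in M$ be the left and right endpoints of $I$. Let $\Sigma$ consist of $p$, $p'$ and the \emph{zeros}, that is, the points of cone angle greater than $2\pi$. Type W means $p\ne p'$. Equivalently \cite[\S5]{v2}, $(1,\dots,1)$ does not lie in the image $H(\pi)$ of the intersection matrix of $\pi$. If $p=p'$ and $g=1$, then $\pi$ is a rotation.

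Let $\HH$ be the stratum component of area one surfaces containing $(M,\Sigma)$, with the points of $\Sigma$ labelled. Put $g_t=\mathrm{diag}(e^t,e^{-t})$ and $M_t=g_tM$. We regard $M_t$ as the set $M$ with a new metric, so $I$ has length $e^t$ in $M_t$. For almost every $(\lambda,\tau)$, the surface $M$ has no vertical saddle connection, $T$ is minimal and uniquely ergodic, and $M_t$ visits every nonempty open subset of $\HH$ at arbitrarily large times \cite{ke,ma,v1}. The constraint $\sum\tau_a=0$ is harmless here, since these properties are unchanged by $\tau\mapsto\tau+b\lambda$. We always assume that they hold.

A point of $I$ is \emph{regular} if its vertical leaf avoids $\Sigma$ in both directions. All but finitely many orbits are regular, and all powers of $T$ are continuous at regular points. A \emph{ray} is an upward vertical trajectory of unit speed. When working on $M_t$ we measure time in the metric of $M_t$. We write $x(s)$ for the ray from $x$, and $\nu(x,s)$ for its number of crossings with $I$ during $(0,s]$. By unique ergodicity, as $t\to\infty$,
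\begin{equation}\label{count}
\text{a vertical segment of length $s$ in $M_t\setminus\Sigma$ crosses $I$ exactly $e^t(s+o(1))$ times,}
\end{equation}
uniformly over segments of bounded length.

For a finite set $F\subset I\setminus\{0\}$, let $(M,F)$ denote the surface on which the zeros and the points of $F$ are marked.

\begin{proposition}\label{marked}
Let $A\subset(0,1)$ be countably infinite. For almost every $(\lambda,\tau)$:
\begin{itemize}
\item[(1)] the points of $A$ are regular and lie on different orbits;
\item[(2)] for each finite $F\subset A$, the orbit $g_t(M,F)$, $t\ge0$, equidistributes for the affine measure whose support is the closure of $SL(2,\R)(M,F)$;
\item[(3)] if $g\ge2$, there is an infinite $A'\subset A$ such that, for each finite $F\subset A'$, this closure is a whole component of a stratum with marked points.
\end{itemize}
\end{proposition}

\begin{proof}
Non-regular points, and differences of points on one orbit, are integer combinations of the $\lambda_a$. A fixed non-integer is such a combination only for a null set of $\lambda$. This gives (1).

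By \cite{emm,ce}, for every surface with marked points, the $g_t$-orbit of almost every rotation of it equidistributes for the affine measure of its orbit closure. The same then holds for its image under $u_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ for almost every $s$, because $u_s$ is a lower triangular matrix times a rotation. Now $u_s$ fixes $I$ pointwise and maps $M(\lambda,\tau)$ to $M(\lambda+s\tau,\tau)$ for small $s$. So (2) follows from Fubini's theorem.

Apisa \cite[Theorem 1.5]{api} proved the following for a surface of genus at least two whose orbit is dense in its stratum component. Marking points gives a dense orbit in the marked component, unless the surface is hyperelliptic and the involution fixes a marked point or exchanges two of them. We obtain (3) by choosing $A'$ without such points or pairs.
\end{proof}

We also need an abstract estimate for correlations. Write $e(\theta)=e^{2\pi i\theta}$. The large sieve inequality says that if $\Xi\subset\R/\Z$ has a bounded number of points in each arc of length $1/\ell$, then
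\begin{equation}\label{sieve}
\sum_{\theta\in\Xi}\Big|\sum_{0\le n<L}a_ne(n\theta)\Big|^2\le C(L+\ell)\sum_n|a_n|^2.
\end{equation}
For a finite measure $\sigma$ on $\R/\Z$ and powers of two $\ell\le L$, put
$$Q(\sigma;\ell,L)=\sum_{J}\ \max_{J'\subset J}\sigma(J'),$$
where $J$ and $J'$ run over dyadic arcs of lengths $1/\ell$ and $1/L$. This is nondecreasing in $\ell$ and nonincreasing in $L$. Let $\sigma_f$ be the spectral measure of $f\in L^2(I)$.

\begin{lemma}\label{maximal}
If $|a_n|\le1$ for all $n$, then
$$\Big\|\max_{|m|\le\ell}\Big|\frac1L\sum_{0\le n<L}a_n\,f\circ T^{n+m}\Big|\,\Big\|_2\le C\,Q(\sigma_f;\ell,L)^{1/2}.$$
\end{lemma}

\begin{proof}
The function $u=L^{-1}\sum a_nf\circ T^n$ has spectral measure $|P|^2\sigma_f$, where $P(\theta)=L^{-1}\sum a_ne(n\theta)$. Let $u_J$ be its spectral projection to $J$, and take $\theta\in J$. Consecutive terms of the sequence $e(-m\theta)\,u_J\circ T^m$ differ by at most $2\pi\|u_J\|_2/\ell$ in $L^2$. Telescoping gives $\|\max_{|m|\le\ell}|u_J\circ T^m|\|_2\le C\|u_J\|_2$. Moreover,
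$$\|u_J\|_2^2\le\max_{J'\subset J}\sigma_f(J')\cdot\sum_{J'\subset J}\sup_{J'}|P|^2.$$
Take square roots, sum over $J$, and apply the Cauchy--Schwarz inequality. The sum of $\sup_{J'}|P|^2$ over all $J'$ is bounded by (\ref{sieve}).
\end{proof}

\section{Slipping rays on translation surfaces}

In this section $p\ne p'$. For a surface $X\in\HH$ and $\zeta\in\Sigma$, let $\partial_\zeta\in H_1(X\setminus\Sigma;\Z)$ be the class of a small counterclockwise loop around $\zeta$. A class $\kappa=\sum n_\zeta\partial_\zeta$ is called \emph{peripheral}, and its \emph{index} is $n_p-n_{p'}$. A peripheral class has zero holonomy. On $M_t$, its index is its signed number of crossings with $I$.

A \emph{slip} is a pair of loops $\alpha,\beta$ in $X\setminus\Sigma$, each made of an upward vertical segment and a possibly trivial horizontal segment, such that $\beta-\alpha$ is peripheral of index one. The two loops have the same holonomy. A slip persists on nearby surfaces.

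\begin{lemma}\label{slip}
Some surface in $\HH$ has a slip.
\end{lemma}

\begin{proof}
Since $\alpha$ and $\beta$ can be exchanged, index $\pm1$ suffices.

Suppose first that $p$ or $p'$ is not a zero. Place this point inside a vertical cylinder, on a closed leaf containing no other point of $\Sigma$. The closed leaves just to its left and right form a slip. This covers tori with two marked points.

Next let $\HH=\HH^{hyp}(g-1,g-1)$ with $g\ge2$. This is the component of the symmetric permutation of $2g+1$ letters. Brzykcy and Fr\k{a}czek \cite{brf} construct an IET in its Rauzy class with two orbit segments whose vectors of visits to the exchanged intervals differ by Veech's vector $b(S)$. That vector generates the integer kernel of the intersection matrix, so it represents $\pm\partial_p$. Suspending the two segments and closing them along the base interval gives a slip.

In the remaining cases $\Sigma$ consists of zeros. We use the classification of components by Kontsevich and Zorich \cite{kz}, and their two local surgeries, bubbling a handle and breaking up a zero. Labelling the zeros creates no new components. Indeed, each component contains a surface obtained by breaking up a single zero \cite{kz}, and the resulting nearby zeros can be moved around one another.

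Let $k$ be the order of $p$ and put $l=2g-2-k$. Start from a slip in $\HH(1,1)$ if $k$ is odd, and from a slip on a torus with two marked points if $k$ is even. Bubble handles at the two points until their orders are $k$ and $l$. Then break the second into the required zeros other than $p$. Do all this inside two small discs that miss $\alpha$ and $\beta$. On the new surface we still have $\beta-\alpha=\pm\partial_p$.

We check that every non-hyperelliptic component is reached. If there are just two zeros and $k=l\ge2$, make the last handle much smaller than all loops at the other zero. No isometry exchanges the zeros, so the surface is outside the hyperelliptic component. There is only one non-hyperelliptic component, except when $g\ge4$ and all orders are even. In that case there are two, distinguished by spin parity. Then $\max(k,l)\ge4$, so the last handle can be attached at a zero of order at least two. Changing its angle of attachment by $2\pi$ changes the parity, while breaking a zero into zeros of even order preserves it \cite[\S4]{kz}. Hence both parities occur.
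\end{proof}

The next lemma provides surfaces on which we control \emph{all} pairs of rays. Jordan's theorem was applied to square-tiled surfaces in a similar way by Zmiaikou \cite{zm}.

\begin{lemma}\label{cover}
Let $g\ge2$ and $\epsilon>0$. A dense set of surfaces $X\in\HH$ have no vertical saddle connection and satisfy the following. If the tails of two infinite rays $y,z$ lie on different leaves of $X\setminus\Sigma$, and $D,D'$ are open balls of radius $\epsilon$, then $(y(s),z(s))\in D\times D'$ for arbitrarily large $s$.
\end{lemma}

\begin{proof}
Approximate the horizontal and vertical period coordinates of a given surface by $u/q$ and $v/q'$, with integer vectors $u,v$. The resulting surface covers the torus $\R^2/(q^{-1}\Z\times q'^{-1}\Z)$, with $\Sigma$ above $0$. The degree $n$ is the symplectic product $\langle u,v\rangle$ of the absolute parts.

We can make $n$ prime. First fix $q$ large, and choose $u$ with primitive absolute part. For instance, two absolute coordinates can be made distinct primes up to sign, by changes of size $o(q)$. Fix an integer vector $w$ with $\langle u,w\rangle=1$ and let $q'\to\infty$. By the prime number theorem, adding $o(q')$ copies of $w$ to $v$ makes $n$ prime. Finally normalize the area, and rotate slightly so that the lattice has no nonzero vertical vector. We obtain a cover $\rho:X\to E$ of a torus, with $n$ as large and the fundamental rectangle as small as we wish. In particular, $D$ and $D'$ each contain at least two points of every generic fibre.

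The monodromy group $G\subset S_n$ is transitive of prime degree, hence primitive. The monodromy around $0$ is nontrivial and moves at most $4g-4$ sheets. By Jordan's theorem \cite[\S3.3]{dm}, a primitive group with such an element contains $A_n$ once $n$ is large in terms of $g$.

The difference $b=\rho(z(s))-\rho(y(s))\in E$ is constant. Suppose first that $b$ is not on the vertical line through $0$. The pair moves on the fibre product $\{(y',z'):\rho(z')-\rho(y')=b\}$, a cover of $E$ branched over $0$ and $-b$. Its monodromy group projects onto both factors of $G\times G$ and contains a nontrivial element of $G\times\{1\}$. It therefore contains $A_n\times\{1\}$ and is transitive. So the fibre product is a connected translation surface without vertical saddle connections. Every infinite ray on it is dense \cite{ke}, and thus visits $D\times D'$ at arbitrarily large times.

Otherwise $b$ is represented by a vector $(0,a)$. For large $s$ the points $y(s)$ and $z(s-a)$ are distinct and have the same projection. Such pairs form a connected cover of $E\setminus\{0\}$, since $G$ is doubly transitive, and again every infinite ray is dense. So $(y(s),z(s))$ accumulates at $(y',z')$ for generic $y'$ and all but at most one $z'$ above $\rho(y')+b$. One of these pairs lies in $D\times D'$.
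\end{proof}

A \emph{flat $r$-square} is an embedded open square of side $r$ in $X\setminus\Sigma$, with horizontal and vertical sides. For such a square $B$, let $cB$ be the concentric square of side $cr$. On a compact subset of $\HH$, every sufficiently small $r$ has the following two properties.
\begin{itemize}
\item[(F1)] Each horizontal segment of length one in $X\setminus\Sigma$ crosses some flat $r$-square from side to side.
\item[(F2)] A bounded number of flat $r$-squares cover $X$, apart from the horizontal and vertical segments of length $2r$ issuing from $\Sigma$.
\end{itemize}
For (F2), use squares with a corner in $\Sigma$ to cover the points near $\Sigma$.

\begin{definition}
A pair of rays $(y,z)$ {\bf slips $R$ times over} a flat $r$-square $B$ if there are a flat $4r$-square $B'$ and times $s_0<\dots<s_R$ such that:
\begin{itemize}
\item both rays avoid $\Sigma$ during $[s_0,s_R]$, and $y(s_i)\in\frac12B$, $z(s_i)\in\frac14B'$ for all $i$;
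\item if $\alpha_i$ and $\beta_i$ are the loops obtained by closing $y|_{[s_0,s_i]}$ in $B$ and $z|_{[s_0,s_i]}$ in $B'$, then $\beta_i-\alpha_i$ is peripheral of index $i$.
\end{itemize}
\end{definition}

A \emph{separatrix} is a ray starting in $\Sigma$. Given $\delta$ and $S$, a ray $y'$ \emph{follows} a ray $y$ if both avoid $\Sigma$ during $[1,S]$ and stay within $\delta$ of each other during that time.

\begin{proposition}\label{model}
For every $R\ge1$ there are a nonempty open set $\mathcal U\subset\HH$ and numbers $S>4$ and $0<10\delta<r<1$ such that each $X\in\mathcal U$ satisfies (F1), (F2) and the following, for every flat $r$-square $B$.
\begin{itemize}
\item[(1)] Each separatrix stays at distance more than $2\delta$ from $\Sigma$ during $[r,S]$, and meets $\frac14B$ during $[2,S-2]$.
\item[(2)] Let $\Gamma^-,\Gamma^+$ be distinct separatrices at one zero, and let $y$ be a ray avoiding $\Sigma$ during $[1,S]$. There is $\Gamma\in\{\Gamma^-,\Gamma^+\}$ such that $(y',z)$ slips $R$ times over $B$ during $[2,S-2]$ whenever $y'$ follows $y$ and $z$ follows $\Gamma$. If $y$ is one of $\Gamma^\pm$, we may take $\Gamma$ to be the other.
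\end{itemize}
\end{proposition}

\begin{proof}
On a surface without vertical saddle connections, all separatrices are infinite and dense. Near such a surface we obtain (1) by taking $S$ large, and then $\delta$ and $\mathcal U$ small. If $g=1$ there is nothing more to prove. Let $g\ge2$. Property (2) survives increasing $S$ and shrinking $\delta$ and $\mathcal U$, so it suffices to prove (2) near one such surface.

Take $X_0\in\HH$ with minimal vertical flow and dense forward $g_t$-orbit. By Lemma \ref{slip}, $g_tX_0$ comes close to a fixed surface with a slip at arbitrarily large times $t$. Thus $X_0$ has slips whose horizontal segments have length $O(e^{-t})$ and can be flowed upward for a time of order $e^t$ without meeting $\Sigma$. Sliding either loop along the flow in this way does not change its homology class. By minimality, we can slide the two loops independently until their horizontal segments lie in any two prescribed flat squares $W,W'$.

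Consequently there are smaller squares $W_1\subset W$ and $W_1'\subset W'$ that the flow carries into $W$ and $W'$ in a common time, along loops whose difference is peripheral of index one. Apply the same statement to $W_1,W_1'$, and continue for $R$ steps. Two rays starting in $W_R$ and $W'_R$ then visit $W\times W'$ at $R+1$ times, with indices $0,1,\dots,R$.

Fix $r$ small. Let $W'$ be a tiny square at the centre of a flat $5r$-square. Let $W$ run through a finite family of squares such that $\frac14B$ contains one of them for every flat $r$-square $B$. Only finitely many compact paths avoiding $\Sigma$ are involved, so the construction persists on a neighbourhood $\mathcal V$ of $X_0$. We obtain $\epsilon>0$ and finitely many pairs of $\epsilon$-balls, varying continuously over $\mathcal V$, with this property: for each $X\in\mathcal V$ and each $B$, there is a pair of balls such that any two rays starting in them slip $R$ times over $B$ within a bounded time.

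Choose $X_1\in\mathcal V$ as in Lemma \ref{cover}. Suppose that (2) fails along a sequence of surfaces tending to $X_1$, with $\delta\to0$ and $S\to\infty$. Along a subsequence, the rays $y,\Gamma^-,\Gamma^+$ converge on bounded time intervals. The limit of $y$ is an infinite upward vertical path on $X_1$, which meets $\Sigma$ at most once. The limits of $\Gamma^\pm$ are different leaves. So one of them, $\Gamma$, does not contain the tail of the limit of $y$. If $y$ is one of $\Gamma^\pm$, then $\Gamma$ is the other. By Lemma \ref{cover}, the limit pair visits each of our pairs of balls at some time greater than $2$. Far along the sequence, so does every pair of rays following $y$ and $\Gamma$. This is a contradiction.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

We first express slipping in terms of $T$. The endpoints of $I$ lie in $\Sigma$, so $I$ meets a flat square of $M_t$ in horizontal segments that cross it from side to side.

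\begin{lemma}\label{gain}
Fix $R$, $r$ and $m_0$, and let $t$ be large enough. Suppose that the rays of regular points $x,z\in I$ slip $R$ times over a flat $r$-square $B\subset M_t$, and that $|\nu(z,s_0)-\nu(x,s_0)|\le re^t/10$. Let $J$ be a component of $I\cap B$. Let $s_i'$ be the time at which the ray of $x$ crosses $J$ during its passage through $B$ at time $s_i$, and put $n_i=\nu(x,s_i')$. Then $T^{n_i}x$ lies in the middle half of $J$, and
$$|T^{n_i+m}z-T^{n_0+m-i}z|\le re^{-t}\qquad(0\le i\le R,\ 0\le m\le m_0).$$
\end{lemma}

\begin{proof}
The first assertion holds by construction. Since $|s_i'-s_i|<3r/4$, the points $z(s_i')$ lie in $B'$, at distance at least $3r/4$ from its boundary. The loops $\alpha_i,\beta_i$ have the same holonomy, so the displacement from $z(s_0')$ to $z(s_i')$ in $B'$ equals the displacement from $x(s_0')$ to $x(s_i')$ in $B$. It is horizontal and shorter than $r$. By (\ref{count}), $B'$ contains more than $re^t/2$ components of $I\cap B'$ above these points, and more than $re^t/2$ below them. Hence
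$$|T^{\nu(z,s_i')+m'}z-T^{\nu(z,s_0')+m'}z|\le re^{-t}\qquad\text{for }|m'|\le re^t/4.$$
Counting crossings of $\beta_i-\alpha_i$ with $I$ gives $\nu(z,s_i')=n_i+i+D$, where $D=\nu(z,s_0')-n_0$. By hypothesis and (\ref{count}), $|D|\le re^t/10+o(e^t)$. Now take $m'=m-i-D$.
\end{proof}

Part (1) of the theorem follows from the next statement, since only finitely many orbits are not regular.

\begin{proposition}
For any open intervals $U_1,\dots,U_k\subset I$ there is $N$ with the following property. If $F$ consists of $N$ regular points on different orbits, then $T^nF$ meets every $U_j$ for some $n\ge0$.
\end{proposition}

\begin{proof}
For $k=0$ take $N=1$. Suppose that $N$ works for $U_1,\dots,U_k$. By minimality there is $R$ such that any $R+1$ consecutive points of an orbit include a point of the middle third of $U_{k+1}$. Take $\mathcal U,r,\delta,S$ from Proposition \ref{model}. Subdivide the squares in (F2) into at most $C$ pieces of diameter less than $\delta/4$. We show that $2CN$ works for $U_1,\dots,U_{k+1}$.

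Let $F$ consist of $2CN$ regular points on different orbits. For each $N$-element subset $G\subset F$, fix $n_G\ge0$ such that $T^{n_G}G$ meets $U_1,\dots,U_k$. Let $m_0$ be the largest $n_G$. Consider large $t$ with $M_t\in\mathcal U$. The points of $F$ are regular and interior to $I$, so they avoid the exceptional segments in (F2). Therefore some $2N$ of them form a cluster of diameter less than $\delta/4$ in a flat $r$-square $B$.

Project the cluster vertically in $B$ to the level of its lowest point. The projections are distinct, because the orbits are. Let $K$ be the horizontal segment they span. Flow $K$ upward until the first time $s_*$ at which it meets a point $\zeta\in\Sigma$. This time exists by minimality, and $\zeta$ is unique since $K$ is short. By regularity, $\zeta$ separates the cluster into two nonempty parts. Choose an $N$-element set $G$ in one part, a point $x\in G$, and a point $z$ in the other part.

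After time $s_*$, the rays of each part follow a separatrix at $\zeta$. By Proposition \ref{model}(1), neither piece of $K$ meets $\Sigma$ again before time $s_*+S$. Let $J$ be the component of $I\cap B$ containing $x$. Suppose that the ray of $x$ crosses the middle half of $J$ at a time $s\le s_*+S-1$, and put $n=\nu(x,s)$. For $x'\in G$, the segment from $x$ to $x'$ flows without meeting $\Sigma$ onto a horizontal translate of itself in $B$. So $\nu(x',s)=n$, and
\begin{equation}\label{return}
|T^nx'-x'|\le re^{-t}\qquad\text{for all }x'\in G.
\end{equation}

\emph{Case 1: $\zeta$ is a zero.} The two parts follow distinct separatrices. By Proposition \ref{model}(2), the rays of $x$ and $z$ slip $R$ times over $B$ during $[s_*+2,s_*+S-2]$. All points of $K$ cross $I$ equally often before time $s_*$. Applying (\ref{count}) to the remaining segments, which have bounded length, gives $\nu(z,s_0)-\nu(x,s_0)=o(e^t)$. So Lemma \ref{gain} applies.

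Choose $i\le R$ such that $T^{n_0+n_G-i}z$ is in the middle third of $U_{k+1}$. If $t$ is large enough in terms of $F$, then $T^{n_i+n_G}z\in U_{k+1}$. Also $T^{n_i+n_G}G$ meets $U_1,\dots,U_k$, by (\ref{return}) and continuity of $T^{n_G}$ at the points of $G$. This finishes the case.

\emph{Case 2: $\zeta$ is not a zero.} Then $\zeta$ is $p$ or $p'$, and both parts follow the same separatrix. By Proposition \ref{model}(1), the whole cluster returns to a horizontal translate of itself in $B$, with $x$ in the middle half of $J$. The region swept out by the segment from $x$ to $z$ passes over $\Sigma$ exactly once, at $\zeta$. So the crossing numbers of $x$ and $z$ differ by one. We obtain $n$ satisfying (\ref{return}) and $|T^{n-e}z-z|\le re^{-t}$, where $e=\pm1$.

If Case 1 occurs for arbitrarily large $t$, we are done. Otherwise Case 2 occurs along a sequence $t\to\infty$ with the same $G$, $z$ and $e$. Regard $G$ as a tuple. Then $(G,T^ez)$ lies in the closure of the forward orbit of $(G,z)$ under the diagonal action. This action commutes with applying $T^e$ to the last coordinate, and both maps are continuous at regular tuples. By induction, the closure contains $(G,T^{ie}z)$ for all $i\ge0$. It therefore contains $(T^{n_G}G,T^{n_G+ie}z)$, whose last coordinate is in $U_{k+1}$ for some $i\le R$.
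\end{proof}

For part (2) it remains to treat infinite subsets of a single orbit.

\begin{lemma}\label{mix}
Let $g\ge2$. For open intervals $U,V\subset I$, the set $T^nU\cap V$ contains an interval whenever $|n|$ is large.
\end{lemma}

\begin{proof}
By symmetry, take $n>0$. Choose $R$ for the middle third of $V$ as above, and apply Proposition \ref{model}. Fix a large $t$ with $M_t\in\mathcal U$. By (F1), $U$ contains a component $J$ of $I\cap B$ for some flat $r$-square $B$.

Take a vertical leaf that ends at a zero, and let $b$ be its last crossing with $I$ before the zero. The rays from points of $I$ just to the left and right of $b$ follow two distinct separatrices $\Gamma^-,\Gamma^+$. For all large $n$, the ray $y$ from $T^{-n}b$ avoids $\Sigma$ up to time $S+1$. Let $\Gamma$ be given by Proposition \ref{model}(2). Take a regular point $z$ very close to $b$ on the corresponding side, and put $x=T^{-n}z$. The ray of $x$ follows $y$, so the rays of $x$ and $z$ slip $R$ times over $B$ before time $S$. By (\ref{count}), Lemma \ref{gain} applies, with $t$ independent of $n$. It gives $i$ with $T^{n_i}x\in U$ and $T^n(T^{n_i}x)=T^{n_i}z\in V$. These points are regular, so the intersection contains an interval.
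\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $A$ be infinite. If $A$ meets infinitely many orbits, apply (1). Otherwise $A\supset\{T^mx:m\in E\}$ for some $x$ and some infinite $E\subset\Z$. Given open intervals $U_1,\dots,U_k$, use Lemma \ref{mix} $k$ times to find $m_1,\dots,m_k\in E$ and an interval $W$ with $T^{m_j}W\subset U_j$ for all $j$. By minimality $T^nx\in W$ for some $n$. Then $T^nA$ meets every $U_j$.
\end{proof}

\subsection{Proof of Theorem \ref{conj1}}

We may assume that $A$ is countable and $0\notin A$. For type W, the theorem follows from Proposition \ref{marked}(1) and Theorem \ref{main}(1). So assume that $g\ge2$ and $(1,\dots,1)\in H(\pi)$. For an interval $U$ put $f_U=1_U-|U|$. The main step is the following estimate.

\begin{proposition}\label{spectral}
For almost every $\lambda$ there are arbitrarily fine partitions $\mathcal P$ of $I$ into intervals such that $\sigma=\sum_{U\in\mathcal P}\sigma_{f_U}$ satisfies
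$$\inf_k\ \liminf_{N\to\infty}\frac1N\sum_{n<N}Q(\sigma;2^n,2^{n+k})=0.$$
\end{proposition}

\begin{proof}
We use Rauzy induction. Write $|v|$ for the $\ell^1$ norm, and $\|v\|$ for the corresponding distance from $v$ to the integer lattice. Fix a loop $\gamma=\gamma_0\gamma_1\gamma_2$ at $\pi$ in the Rauzy diagram such that:
\begin{itemize}
\item the matrix of $\gamma_0$ is positive;
\item all towers built by $\gamma_1$ begin with the same tower of the preceding stage;
\item all entries of the matrix of $\gamma_2$ are at least $2$.
\end{itemize}
A long initial piece of a typical Rauzy path has such a decomposition. By prolonging it we also arrange, as in \cite{agy}, that two occurrences of $\gamma$ cannot overlap.

Let $\Delta$ be the simplex of length vectors whose path begins with $\gamma$. The first return map to $\Delta$ has bounded distortion and an ergodic invariant probability $\mu$ comparable to Lebesgue measure. Denote by $A^{(m)}$ the matrix acting on tower heights over $m$ returns. It is unimodular and preserves $H(\pi)$. We use two known estimates. First, the norms of $A^{(1)}$ and its inverse have a finite moment of some positive order \cite{agy,al}. Second, by \cite[Proposition 5.2]{al}, which builds on \cite{af}, there are $\delta,\kappa,\rho,C>0$ such that every affine line $\mathfrak l\subset H(\pi)\setminus\{0\}$ parallel to a positive vector satisfies
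\begin{equation}\label{ld}
\mu\big(\exists v\in\mathfrak l:\ |v|<\delta,\ \|A^{(i)}v\|<\delta\text{ for }1\le i\le m\big)\le Ce^{-\kappa m}\,\mathrm{dist}(0,\mathfrak l)^{-\rho}.
\end{equation}
We take $\delta<1/10$ so small that every integer vector within $\delta$ of the rational subspace $H(\pi)$ belongs to it.

Fix a Rauzy loop at $\pi$ with positive matrix $A_1$, and condition on $\lambda$ following this loop and then $\gamma$. Let $\mathcal P$ be the partition into floors of the towers at the end of this loop. There are countably many such loops, and for almost every $\lambda$ they give arbitrarily fine partitions. So it suffices to treat one of them. We give the induced length vector the law $\mu$.

Let $A_2,A_3,\dots$ be the matrices of the subsequent returns to $\Delta$. The towers of level $j$ have heights $h_j=A_j\cdots A_1h_0$, where $h_0=(1,\dots,1)$. Put $L_j=|h_j|$. Each $A_j$ is positive, so all entries of $h_{j+1}$ are at least $L_j$, and $L_{j+1}\ge2L_j$. Constants below may depend on $\mathcal P$.

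\medskip
\emph{Step 1.} Let $E_{j,K}=\{\theta:\|\theta h_i\|<\delta\text{ for }j<i\le j+K\}$. We claim that, for some $c>0$,
\begin{equation}\label{runs}
\limsup_{j\to\infty}\ \mathbb E\,\sigma(E_{j,K})\le Ce^{-cK}.
\end{equation}

The measure $\sigma$ depends on the whole Rauzy path, so we first bound it by weights that depend only on the past. The set $\{\theta:\|\theta h_i\|<\delta\}$ is a union of arcs $J$ of length at most $2\delta/L_i$, at mutual distance at least $1/(2L_i)$. For a fixed point $\theta_J\in J$, the spectral theorem gives
\begin{equation}\label{fejer}
\sigma(J)\le C\sum_{U\in\mathcal P}\int_I\Big|\frac1L\sum_{0\le n<L}e(-n\theta_J)1_U(T^nx)\Big|^2dx
\end{equation}
with $L=L_i$. After level $i$ the path continues with $\gamma$, and the resulting towers have heights between $L_i$ and $CL_i$. The sequence $(1_U(T^nx))_{n<L_i}$ is determined by the floor of these towers containing $x$ and by the next tower visited. This gives a list of at most $CL_i$ possibilities, each occurring on a set of measure at most $1/L_i$. The list depends only on the path up to level $i$. Replace the integral in (\ref{fejer}) by $1/L_i$ times the sum over the list. We obtain weights $w_i(J)\ge\sigma(J)$ depending only on that path, and $\sum_Jw_i(J)\le C$ by (\ref{sieve}).

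Let $\theta\in E_{j,K}$. Take $v_{j+1}\equiv\theta h_{j+1}\pmod{\Z^d}$ with $|v_{j+1}|<\delta$, and define $v_{i-1}=A_i^{-1}v_i$. These vectors lie in $H(\pi)$. If they all have norm less than $\delta$, then $v_0$ is a multiple of $h_0$, and $\theta$ is within $\delta/L_{j+1}$ of $0$. The measure of such $\theta$ tends to $\sigma(\{0\})=0$.

Otherwise let $i\le j+1$ be largest with $|v_{i-1}|\ge\delta$. The line $\mathfrak l=v_i+\R h_i$ depends only on the arc $J$ of level $i$ containing $\theta$. Write $v_i=sh_i+w$ with $|w|=\mathrm{dist}(0,\mathfrak l)$. Then
$$\delta\le|v_{i-1}|\le\tfrac12|sh_i|+|A_i^{-1}||w|\le\tfrac12(\delta+|w|)+|A_i^{-1}||w|,$$
so $|w|\ge\delta/(3|A_i^{-1}|)$. Put $m=j+K-i$. By (\ref{ld}) and bounded distortion, given the path up to level $i$, the probability that $J$ contains such a $\theta$ is at most $C\min(1,e^{-\kappa m}|A_i^{-1}|^\rho)$. Multiply by $w_i(J)$, sum over $J$, and use the moment bound. The expected contribution of this $i$ is at most $Ce^{-cm}$. Summing over $m\ge K-1$ proves (\ref{runs}).

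\medskip
\emph{Step 2.} This is the quantitative Veech criterion, as in \cite{bs,afs}. For $U\in\mathcal P$ and $x_a$ in the base of tower $a$ of level $j$, consider
$$\frac1{h_{j,a}}\Big|\sum_{0\le n<h_{j,a}}e(-n\theta)1_U(T^nx_a)\Big|.$$
Let $\Phi_j(\theta)$ be the maximum over $U$ and $a$. Later towers are concatenations of earlier ones, so this maximum does not increase along the induction.

Start at level $j$. After $\gamma_0$, and until the end of $\gamma$, all heights are comparable to $L_j$. Let $h'$ be the height vector after $\gamma_0\gamma_1$. For each letter $a$, every tower at the end of $\gamma$ contains two copies of one tower from the end of $\gamma_0$ whose bases are $h'_a$ steps apart. Their contributions combine with a factor $|1+e(\theta h'_a)|\le2-c\|\theta h'_a\|^2$. Also $\|\theta h'\|\ge c\|\theta h_j\|$, since $h'$ is the image of $h_j$ under a fixed unimodular matrix. Hence
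\begin{equation}\label{contract}
\Phi_{j+1}(\theta)\le(1-c\|\theta h_j\|^2)\,\Phi_j(\theta).
\end{equation}

\medskip
\emph{Step 3.} Let $\ell_j$ be the largest power of two not exceeding $L_j$. For large $K$ put $i=j+K^2+1$ and $Q_j^K=Q(\sigma;\ell_j,\ell_{i+K})$. In each dyadic arc of length $1/\ell_j$, choose a subarc $J'$ attaining the maximum in the definition of $Q_j^K$. Let $\theta_{J'}$ be its centre. Divide the indices $j+1,\dots,j+K^2$ into $K$ blocks of length $K$.

If $\|\theta_{J'}h_n\|<\delta/2$ for all $n$ in some block, then $J'\subset E_{j+bK,K}$ for some $0\le b<K$, because $L_i/\ell_{i+K}\le2^{1-K}$.

For the remaining arcs, (\ref{contract}) gives $\Phi_i(\theta_{J'})\le e^{-cK}\Phi_{j+1}(\theta_{J'})$. Moreover $\sum_{J'}\Phi_{j+1}(\theta_{J'})^2\le C$ by (\ref{sieve}). Inequality (\ref{fejer}) holds for $J'$ with $L=\ell_{i+K}$. An orbit segment of this length consists of complete towers of level $i$ and two pieces of length at most $L_i$. The complete towers contribute at most $\Phi_i(\theta_{J'})$ to the average. By (\ref{sieve}), the squared contributions of the two pieces, summed over $J'$, are at most $CL_i^2/L^2\le C4^{-K}$. Altogether,
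$$Q_j^K\le\sum_{b<K}\sigma(E_{j+bK,K})+Ce^{-cK}.$$
By (\ref{runs}) and Fatou's lemma, almost surely $\inf_K\liminf_NN^{-1}\sum_{j\le N}Q_j^K=0$.

It remains to pass from levels to dyadic scales. The number of $n$ with $\ell_{j-1}<2^n\le\ell_j$ is between $1$ and $1+\log_2|A_j|$. For these $n$ we have $Q(\sigma;2^n,2^{n+k})\le Q_j^K$, unless $\ell_{j+K^2+K+1}>2^k\ell_{j-1}$. The sequence $\log|A_j|$, $j\ge2$, is stationary, ergodic and integrable. So for fixed $K$, the exceptional $j$ have upper density tending to zero as $k\to\infty$. For the same reason, a small proportion of the levels $j\le N$ accounts for only a small proportion of the scales $n$ when $N$ is large. Since $Q$ is bounded, the proposition follows.
\end{proof}

Fix $(\lambda,\tau)$ satisfying Propositions \ref{marked} and \ref{spectral}. Take $A'$ and $\mathcal P$ from these propositions.

\begin{lemma}\label{pairs}
For every finite $F\subset A'$ and $\eta>0$ there is $P\ge1$ such that
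$$\Big|\frac1P\sum_{0\le n<P}f_U(T^nx)f_U(T^ny)\Big|\le4\eta$$
for all $U\in\mathcal P$ and all distinct $x,y\in F$.
\end{lemma}

\begin{proof}
For a fixed $k$ and large $t$, let $L$ be the largest power of two not exceeding $e^t$, and put $\ell=2^{-k}L$. For $u\in M$, let $\bar u$ be the first point of $I$ reached by flowing downward. The image of area under $u\mapsto\bar u$ has bounded density. By Lemma \ref{maximal}, the function
$$G_t(u,v)=\max_{U\in\mathcal P}\ \max_{|m|\le\ell}\Big|\frac1L\sum_{0\le n<L}f_U(T^n\bar u)f_U(T^{n+m}\bar v)\Big|$$
has integral at most $CQ(\sigma;\ell,L)^{1/2}$ over $M\times M$. By Proposition \ref{spectral}, we can fix $k$ and a set $\mathcal T$ of times $t$, of upper density at least $3/4$, for which $G_t\le\eta/2$ outside a set of measure $\eta/2$.

Choose $\beta>0$ small compared with both $\eta$ and $2^{-k}$. The points of $M_t$ whose trajectory comes within $2\beta$ of $\Sigma$ during $[-2,3]$ have area $O(\beta)$, uniformly in $t$. For $t\in\mathcal T$, let $\mathcal G_t$ be the set of pairs $(u,v)$ with $G_t(u,v)\le\eta/2$ such that neither point is of this kind. It has measure at least $1-\eta$.

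Suppose that $x(s)$ and $y(s)$ are within $\beta$ of $u$ and $v$, where $(u,v)\in\mathcal G_t$ and $s$ is bounded. By (\ref{count}), the next $L$ crossings of these two rays with $I$ are within $\beta e^{-t}$ of crossings of $u$ and $v$, up to shifts of the indices by at most $2\beta e^t$. By unique ergodicity, errors of size $\beta e^{-t}$ change $f_U$ at only $o(L)$ indices. Also $\nu(x,s)-\nu(y,s)=o(e^t)$. All these shifts add up to less than $\ell$. So for large $t$,
\begin{equation}\label{window}
\Big|\frac1L\sum_{\nu(x,s)\le n<\nu(x,s)+L}f_U(T^nx)f_U(T^ny)\Big|\le G_t(u,v)+O(\beta)+o(1)\le\eta.
\end{equation}

Let $\mathcal O_S$ be the set of twice marked surfaces on which the two marked rays avoid the zeros up to time $S$, and their joint empirical measure on $[0,S]$ is at Prokhorov distance less than $\beta$ from the product area. This set is open. The vertical flow on almost every surface of genus at least two is weakly mixing \cite{af}, so its square is ergodic. Hence the measure of $\mathcal O_S$ in the marked stratum tends to one as $S\to\infty$. By Proposition \ref{marked}, for large $S$ there are arbitrarily large $t\in\mathcal T$ with $g_t(M,\{x,y\})\in\mathcal O_S$ for all distinct $x,y\in F$.

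For such $t$, (\ref{window}) holds for all $s\in[0,S]$ outside a proportion $\eta+\beta$. Average the sum in (\ref{window}) over $s$. By (\ref{count}), the result differs by $O(1/S)+o(1)$ from the average over $0\le n<P=\lfloor Se^t\rfloor$. Taking $S$ and then $t$ large finishes the proof.
\end{proof}

By Lemma \ref{pairs},
$$\frac1P\sum_{0\le n<P}\ \sum_{U\in\mathcal P}\Big(\frac1{\#F}\sum_{x\in F}f_U(T^nx)\Big)^2\le\#\mathcal P\,\Big(\frac1{\#F}+4\eta\Big).$$
Choose $F$ large and $\eta$ small, so that the right side is less than $\min_U|U|^2$. If $T^nF$ misses $U$, the corresponding square equals $|U|^2$. So some $T^nF$ meets every $U\in\mathcal P$. Since $\mathcal P$ is arbitrarily fine, Theorem \ref{conj1} follows. \qed

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Corollary \ref{shift}]
For almost every $\lambda$, the subshift $Y$ is infinite and minimal, and it is obtained from the interval by doubling the points of finitely many orbits \cite{ke}. Every nonempty open subset of $Y$ contains the itineraries of all points of some interval. If $A\subset Y$ meets infinitely many orbits, it contains itineraries of points on infinitely many $T$-orbits, and Theorem \ref{main}(1) applies. Otherwise $A$ contains infinitely many points of one orbit. By Lemma \ref{mix}, $Y$ is topologically mixing, so the proof of Theorem \ref{main}(2) applies with open subsets of $Y$ in place of intervals.
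\end{proof}

\begin{proof}[Proof of Theorem \ref{conj2}]
Assume that $A\subset(0,1)$ is countable, and take $(\lambda,\tau)$ as in Proposition \ref{marked}. Fix a compact neighbourhood $\mathcal K$ of the unmarked surface $M$, and let $\epsilon$ be small in terms of $\mathcal K$.

There is a finite $F\subset A$ such that the orbit closure of $(M,F)$ contains $M$ with an $\epsilon/20$-dense set of marked points. For $g\ge2$ this follows from Proposition \ref{marked}(3). For $g=1$, it follows from the Glasner property of $SL(2,\Z)$ acting on the torus \cite[Theorem 1.1]{d1}: moving $F$ by an automorphism of $M$ does not change the $SL(2,\R)$-orbit of $(M,F)$. By Proposition \ref{marked}(2), there are arbitrarily large $t$ such that $M_t\in\mathcal K$ and $F$ is $\epsilon/10$-dense in $M_t$.

Let $J\subset I$ have length $\epsilon e^{-t}$, so that it has length $\epsilon$ in $M_t$. At most one zero is within $\epsilon$ of $J$. Hence $J$ contains the top side of an embedded square of side $\epsilon/3$ without zeros. This square contains some $x\in F$. By (\ref{count}), $T^kx\in J$ for some $0\le k\le\epsilon e^t$. So for $n=\lceil e^t\rceil$ the set $\bigcup_{k<n}T^kA$ meets every such $J$, and
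$$n\cdot d^H\Big(\bigcup_{k=0}^{n-1}T^kA,\,I\Big)\le n\epsilon e^{-t}\le2\epsilon.\qedhere$$
\end{proof}

\section{Concluding remarks}

Dong asked whether the Glasner property implies topological mixing. For a minimal homeomorphism of a compact space it does. Suppose that $U,V$ are nonempty open sets and $T^mU\cap V=\emptyset$ for all $m$ in an infinite set $E$. Choose $R$ with $Y=\bigcup_{i=0}^RT^{-i}U$. Then every iterate of $\{T^mx:m\in E\}$ misses one of the sets $T^{-i}V$, $0\le i\le R$, so this set is not Glasner when $Y$ is infinite. The same argument applies to minimal IETs. No $3$-IET is topologically mixing \cite{bc}, so Theorem \ref{main}(2) fails for the type W permutation $(3\,2\,1)$.

The subshifts of Corollary \ref{shift} are almost surely not IC-rigid. Indeed, almost every IET is rigid \cite{v2}, so there is a sequence $n_k\to\infty$ with $T^{n_k}y\to y$ for almost every $y\in Y$. Then $\{y\}\cup\{T^{n_k}y:k\ge1\}$ is a countably infinite invariant random compact set. Thus the Glasner property does not imply IC-rigidity, even for minimal uniquely ergodic $\Z$ actions.

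Our proof of Theorem \ref{main} needs a peripheral class of index one, and there is none when $p=p'$. For these permutations we have proved only Theorem \ref{conj1}, in which the exceptional set of $\lambda$ depends on $A$.

\begin{question}
Let $\pi$ have genus at least two and not be of type W, for example $\pi=(4\,3\,2\,1)$. Does almost every $T_{\lambda,\pi}$ have the Glasner property?
\end{question}

\end{document}
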